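\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6truecm]{geometry}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\vskip.2cm\noindent\underline{\it #1}}
\DeclareMathOperator{\Per}{Per}

\title{Sharp stability of energy bounds for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of the stability inequalities of Brasco and Buttazzo for the energy of $-\Delta+V$, on an arbitrary open set and with an arbitrary source in $W^{-1,2}$. Under the constraint $\int V^{-p}\le 1$ we determine, for every $p>0$, which powers of the $L^p$ distance of $1/V$ from its optimal value are controlled by the energy gap. The best exponent is $\max\{2,p\}$ for $p>1$. For $p=1$ it is $2$ if the set has finite torsional rigidity, and $3$ otherwise. For $p<1$ no exponent works, for a generic source. For $p>1$ we also obtain sharp constants, both in this problem and in the companion maximization problem.
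\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Throughout, $N\ge3$ and $\Omega\subset\R^N$ is any nonempty open set. We write $\|u\|_p=(\int|u|^p)^{1/p}$ for all $p>0$, and integrals are over $\Omega$ unless otherwise indicated. Let $H=W^{1,2}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla u\|_2$, and let $H^*=W^{-1,2}(\Omega)$ be its dual, with norm $\|\cdot\|_*$. For a source $f\in H^*\setminus\{0\}$, the {\it energy} of the operator $-\Delta+V$ is
\[
\E_f(V)=\min_{u\in H}F_V(u),\qquad F_V(u)=\frac12\int|\nabla u|^2+\frac12\int V u^2-\langle f,u\rangle ,
\]
with the convention $\infty\cdot0=0$. The minimizer $u_V$ is called the {\it state function}. We consider the two classes of potentials
\[
\V_1=\big\{V:\ \|V\|_p\le1,\ \|V_-\|_{N/2}<T_N\big\},\qquad
\V_2=\big\{V:\Omega\to[0,+\infty]:\ \|1/V\|_p\le1\big\},
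\]
where $T_N$ is the best constant in the Sobolev inequality $T_N\|u\|_{2^*}^2\le\|\nabla u\|_2^2$ and $2^*=2N/(N-2)$.

For $1<p<\infty$ the energy has a unique maximizer $V_0$ in $\V_1$ and a unique minimizer $U_0$ in $\V_2$. This is due to Buttazzo, Gerolin, Ruffini and Velichkov \cite{BGRV}; see \cite[Propositions 3.1 and 5.5]{BB} for the present setting. If $v_0$ and $u_0$ are the respective state functions, then
\begin{equation}\label{optimal}
V_0=\left(\frac{|v_0|}{c_1}\right)^{\frac2{p-1}},\qquad \frac1{U_0}=\left(\frac{|u_0|}{c_2}\right)^{\frac2{p+1}},\qquad
c_1:=\|v_0\|_{\frac{2p}{p-1}},\quad c_2:=\|u_0\|_{\frac{2p}{p+1}}.
\end{equation}
The minimization problem has a solution for every $p>0$, and the statements about $U_0$ remain true for $p=1$ (Proposition \ref{prop:min} below). We denote the energy gap by
\[
\D(V)=\E_f(V)-\min_{\V_2}\E_f,\qquad V\in\V_2 .
\]

Brasco and Buttazzo \cite{BB} proved that both optimizers are stable when $1<p<\infty$. For the maximizer, their remainder terms include $\|V-V_0\|_p^{\max\{2,p\}}$, with non-sharp constants. For the minimizer, \cite[Theorem 6.6]{BB} states that
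\begin{equation}\label{BB}
\D(V)\ge\sigma\left\|\frac1V-\frac1{U_0}\right\|_p^{\beta}\qquad\text{for every }V\in\V_2,
\end{equation}
with some $\sigma>0$ and $\beta=2p(p+1)/(p-1)$, provided that $|u_0|^{(p-1)/(p+1)}\in L^{(2^*)'}(\Omega)$. They verify this hypothesis when $|\Omega|<+\infty$, and under integrability and decay conditions on $f$ otherwise. Their exponent is always larger than $11$, and it diverges as $p\to1$.

Our aim is to decide, for every $p>0$ and every $\Omega$, which exponents $\beta$ are admissible in \eqref{BB} when nothing is assumed on the source.

\subsection{Main results}
We begin with the maximizer, where we find the best constants. For $p\ge2$ set
\begin{equation}\label{kappa}
\kappa_p=\inf_{a\in\R\setminus\{1\}}\frac{|a|^p-pa+p-1}{|a-1|^p}\in(0,1].
\end{equation}

\begin{theoA}[Sharp stability of the maximizer]
For every $V\in\V_1$,
\[
\E_f(V_0)-\E_f(V)\ge
\begin{cases}
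\dfrac{p-1}{4}\,c_1^2\,\|V-V_0\|_p^2,&\text{if }1<p\le2,\\[3mm]
\dfrac{\kappa_p}{2p}\,c_1^2\,\|V-V_0\|_p^p,&\text{if }2\le p<\infty.
\end{cases}
\]
The exponents and the constants are optimal for every $\Omega$ and every $f$.
\end{theoA}

The next three theorems concern \eqref{BB} and are the core of the paper.

\begin{theoB}[Sharp stability of the minimizer]
For every $V\in\V_2$,
\[
\D(V)\ge
\begin{cases}
\dfrac{p-1}{4}\,c_2^2\,\left\|\dfrac1V-\dfrac1{U_0}\right\|_p^2,&\text{if }1<p\le2,\\[4mm]
\dfrac{1}{2p}\,c_2^2\,\left\|\dfrac1V-\dfrac1{U_0}\right\|_p^p,&\text{if }2\le p<\infty.
\end{cases}
\]
The exponents are optimal for every $\Omega$ and every $f$, and so is the constant when $p\ge2$. When $1<p<2$, the best constant never exceeds $(p+1)\,c_2^2/4$, and on $\Omega=\R^N$ the factor $(p-1)/4$ is the largest one valid for all $f$.
\end{theoB}

The constant above vanishes at $p=1$. Stability nevertheless persists there, with an exponent that depends on the {\it torsional rigidity}
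\[
T(\Omega)=\sup_{\phi\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\|\phi\|_1^2}{\|\nabla\phi\|_2^2}.
\]
This is finite if $|\Omega|<+\infty$, and infinite for $\R^N$ and for waveguides $\omega\times\R$. See \cite{BR} for more on this condition.

\begin{theoC}[The limit case]
Let $p=1$.
\begin{enumerate}
\item[i)] For every $\Omega$, every $f$ and every $V\in\V_2$,
\[
\D(V)\ge 10^{-6}\,\frac{c_2^6}{\|f\|_*^4}\,\left\|\frac1V-\frac1{U_0}\right\|_1^3 .
\]
\item[ii)] If $T(\Omega)=+\infty$, there exists $f$ for which \eqref{BB} is false for all $\beta<3$ and $\sigma>0$.
\item[iii)] If $T(\Omega)<+\infty$, then for every $f$ and every $V\in\V_2$,
\[
\D(V)\ge \frac{c_2^2}{8\,(1+T(\Omega))}\,\left\|\frac1V-\frac1{U_0}\right\|_1^2 ,
\]
and the exponent $2$ is optimal for every $f$.
\end{enumerate}
\end{theoC}

\begin{theoD}[Loss of stability]
Let $0<p<1$ and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. For every $\Omega$ there is a dense $G_\delta$ set of sources $f\in H^*$ for which the minimizer $U_0$ is unique and
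\[
\inf_{V\in\V_2\setminus\{U_0\}}\ \frac{\D(V)}{\omega\big(\|1/V-1/U_0\|_p\big)}=0 .
\]
In particular, taking $\omega(t)=e^{-1/t}$, for a generic $f$ the estimate \eqref{BB} is false for all $\beta,\sigma>0$.
\end{theoD}

We are not aware of an earlier improvement of \eqref{BB}, or of stability results for this problem with $p\le1$. The related question for the lowest eigenvalue was studied by Carlen, Frank and Lieb \cite{CFL}, and more recently in \cite{Fr,Le}.

The use of a quantitative H\"older inequality comes from \cite{CFL} and \cite{BB}. In particular, the reduction of Theorem A to such an inequality is that of \cite{BB}; we add the best constants and the proof of optimality for each source. For Theorem B we do not pass through the stability of the state functions, as \cite{BB} does. We complete a square and obtain an exact formula for the gap (Proposition \ref{prop:gap}), in which the H\"older deficit of $1/V$ appears directly.

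For $p=1$ that deficit no longer controls the distance. We use instead that the sign of $u_0$ belongs to $H^*$, by the Euler--Lagrange equation. We exploit this through a smoothing of level sets, modeled on the proofs of interpolation inequalities by Ledoux \cite{Led} and by Cinti and Otto \cite{CO}. Theorem D rests on the density of the sources with several minimizers. The underlying idea, that uniqueness for all data forces a form of convexity, is familiar from the theory of Chebyshev sets \cite{As}.

\subsection{Plan of the paper}
Section \ref{sec:prel} collects some tools, and Section \ref{sec:max} proves Theorem A. In Section \ref{sec:min} we set up the minimization problem and derive the formula for the gap. Theorems B, C and D are proved in Sections \ref{sec:stabmin}, \ref{sec:one} and \ref{sec:less}, respectively.

\section{Preliminaries}\label{sec:prel}

Functions in $H$ are extended by zero outside $\Omega$. A bounded sequence in $H$ has a subsequence which converges weakly, almost everywhere, and in $L^2$ on bounded sets. The state function exists for every $V\in\V_1\cup\V_2$ by \cite[Proposition 2.2]{BB}, and it is unique by strict convexity. For $V\ge0$ we have $\|\nabla u_V\|_2\le\|f\|_*$, and
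\begin{equation}\label{basic}
-\tfrac12\|f\|_*^2\le\E_f(V)\le0,\qquad
|\E_f(V)-\E_{f'}(V)|\le\max\{\|f\|_*,\|f'\|_*\}\,\|f-f'\|_* .
\end{equation}
If $u\in H$, and $v\in W^{1,2}_{\rm loc}(\R^N)$ is nonnegative with $\nabla v\in L^2(\R^N)$, then
\begin{equation}\label{trunc}
[u]_v:=\max\{-v,\min\{u,v\}\}\in H,\qquad |\nabla[u]_v|\le\max\{|\nabla u|,|\nabla v|\}.
\end{equation}
This is clear for $u\in C_0^\infty(\Omega)$, and follows in general by approximation and weak compactness.

We shall use the optimal uniform convexity inequality (see \cite{BCL})
\[
\|h+k\|_p^2+\|h-k\|_p^2\ge2\|h\|_p^2+2(p-1)\|k\|_p^2,\qquad 1<p\le2 .
\]
It says that $t\mapsto\|h_0+tk\|_p^2-(p-1)\,t^2\|k\|_p^2$ is convex. Comparing this function with its tangent at $t=0$, we get for $h_0\ne0$ and $1<p\le 2$
\begin{equation}\label{tangent}
\|h\|_p^2\ge\|h_0\|_p^2+2\|h_0\|_p^{2-p}\int|h_0|^{p-2}h_0\,(h-h_0)+(p-1)\|h-h_0\|_p^2 .
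\end{equation}
The next lemma is a variant of \cite[Theorem 3.1]{CFL}, for which we claim no novelty. See \cite{HSVZ} for closely related sharp inequalities, and \cite{FS} for the constant $\kappa_p$.

\begin{lm}[Quantitative H\"older inequality]\label{lm:holder}
Let $h_0\ge0$, $\|h_0\|_p=1$ and $\|h\|_p\le1$. Then
\[
1-\int h\,h_0^{p-1}\ge
\begin{cases}
\frac{p-1}2\,\|h-h_0\|_p^2,&\text{if }1<p\le2,\\[1mm]
\frac{\kappa_p}p\,\|h-h_0\|_p^p,&\text{if }p\ge2 .
\end{cases}
\]
If $h\ge0$, then $\kappa_p$ can be replaced by $1$.
\end{lm}

\begin{proof}
The first case follows from \eqref{tangent}. The quotient in \eqref{kappa} is identically $1$ for $p=2$. For $p>2$ it is positive and continuous, tends to $1$ at infinity, and diverges as $a\to1$. Thus $0<\kappa_p\le1$. The second case now follows by homogeneity from
\[
1-\int h\,h_0^{p-1}\ge\frac1p\int\Big(|h|^p-p\,h\,h_0^{p-1}+(p-1)\,h_0^p\Big).
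\]
Finally, $|t^{p-1}-b^{p-1}|\ge|t-b|^{p-1}$ for $t,b\ge0$ and $p\ge2$. Hence for $a,b\ge0$
\[
a^p-p\,a\,b^{p-1}+(p-1)\,b^p=p\int_b^a(t^{p-1}-b^{p-1})\,dt\ge|a-b|^p .\qedhere
\]
\end{proof}

\begin{oss}[Balanced perturbations]\label{oss:signs}
Let $p\ge1$, $h_0\ge0$ and $\|h_0\|_p=1$. We call $r:\Omega\to\{-1,1\}$ {\it balanced} if $\int r\,h_0^p=0$. For $0<\eps<1$ set
\[
h=\frac{1+\eps r}{n_\eps}\,h_0,\qquad n_\eps=\left(\frac{(1+\eps)^p+(1-\eps)^p}2\right)^{1/p}=1+\frac{p-1}2\,\eps^2+O(\eps^4).
\]
Then
\[
\|h\|_p=1,\qquad\int h\,h_0^{p-1}=\frac1{n_\eps},\qquad\|h-h_0\|_p=\eps+O(\eps^2),
\]
and the last norm does not depend on $r$. The probability measure $h_0^p\,dx$ has no atoms, so repeated halving yields a sequence $\{r_j\}$ of balanced functions which is orthonormal for this measure. Being also bounded, it satisfies $\int r_j\,w\to0$ for every $w\in L^1(\Omega)$ vanishing on $\{h_0=0\}$.
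\end{oss}

\section{Stability for maximization problems}\label{sec:max}

Let $1<p<\infty$. By \eqref{optimal} we have $v_0^2=c_1^2V_0^{p-1}$. Hence, as in \cite{BB},
\begin{equation}\label{testv0}
\E_f(V)\le F_V(v_0)=\E_f(V_0)-\frac{c_1^2}2\left(1-\int V\,V_0^{p-1}\right),\qquad V\in\V_1 .
\end{equation}
We first show that little is lost in this inequality for suitable perturbations of $V_0$.

\begin{lm}\label{lm:reverse}
Let $A>0$ and let $V=(1-t)V_0+k\in\V_1$, where $|t|\le1/2$, $|k|\le A\,1_E$ and $E\subset\{V_0\le A\}$. If $|E|$ is small enough in terms of $A$ and $N$, then
\[
\E_f(V)\ge F_V(v_0)-c_1^2\,t^2-C\,|E|^{1+2/N},\qquad C=C(A,N,p,c_1).
\]
\end{lm}

\begin{proof}
Write $u_V=v_0+\phi$. Then $\int V_0\phi^2<\infty$, so $\phi$ is a test function for the equation of $v_0$. This gives
\[
\E_f(V)-F_V(v_0)=\int V_0\left(\frac{1-t}2\,\phi^2-t\,v_0\phi\right)+\frac12\int|\nabla\phi|^2+\frac12\int k\,\phi^2+\int k\,v_0\phi .
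\]
The first integral is at least $-t^2\int V_0v_0^2=-c_1^2t^2$. Since $v_0$ is bounded on $E$, the H\"older and Sobolev inequalities give
\[
\int|k|\,\phi^2\le C|E|^{2/N}\|\nabla\phi\|_2^2,\qquad\int|k\,v_0\phi|\le C|E|^{1/2+1/N}\|\nabla\phi\|_2 .
\]
We conclude by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem A]
The inequalities follow from \eqref{testv0} and Lemma \ref{lm:holder}. We prove their optimality.

\step{Case $1<p\le2$.} Apply Remark \ref{oss:signs} with $h_0=V_0$. For fixed $\eps$, let $V_j=(1+\eps r_j)V_0/n_\eps$, with state function $u_j$. Along a subsequence, $u_j$ converges to some $u$ weakly in $H$, and in $L^2$ on bounded sets. On $K_m=\{x\in\Omega:\ |x|\le m,\ V_0\le m\}$ we then have
\[
\lim_{j\to\infty}\int_{K_m}V_j\,u_j^2=\frac1{n_\eps}\int_{K_m}V_0\,u^2 .
\]
As $V_j\ge0$ and $m$ is arbitrary, $\liminf_j\E_f(V_j)\ge\E_f(V_0/n_\eps)$. Lemma \ref{lm:reverse}, with $E=\emptyset$ and $t=1-1/n_\eps$, gives
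\[
\limsup_{j\to\infty}\big(\E_f(V_0)-\E_f(V_j)\big)\le\frac{c_1^2}2\,t+c_1^2\,t^2=\frac{p-1}4\,c_1^2\,\eps^2+O(\eps^4).
\]
Since $\|V_j-V_0\|_p=\eps+O(\eps^2)$, we conclude by letting $\eps\to0$.

\step{Case $p\ge2$.} Fix $a\ne1$, and $\delta>0$ such that $\{\delta\le V_0\le1/\delta\}$ has positive measure. Let $E$ be a subset of it with small positive measure. Then $\mu=\int_EV_0^p$ is comparable to $|E|$. Set $V=aV_0$ on $E$ and $V=(1-t)V_0$ elsewhere, where $t<1$ is defined by
\[
(1-t)^p(1-\mu)+|a|^p\mu=1,\qquad\text{so that}\qquad t=\frac{|a|^p-1}p\,\mu+O(\mu^2).
\]
For small $\mu$ we have $V\in\V_1$ and $\|V-V_0\|_p^p=|a-1|^p\mu+O(\mu^p)$. Moreover,
\[
1-\int V\,V_0^{p-1}=t(1-\mu)+(1-a)\mu=\frac{|a|^p-pa+p-1}p\,\mu+O(\mu^2).
\]
The error in Lemma \ref{lm:reverse} is $o(\mu)$, and therefore
\[
\lim_{\mu\to0}\frac{\E_f(V_0)-\E_f(V)}{\|V-V_0\|_p^p}=\frac{c_1^2}{2p}\,\frac{|a|^p-pa+p-1}{|a-1|^p}.
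\]
This excludes every exponent below $p$. Taking the infimum over $a$ shows that the constant is optimal.
\end{proof}

\begin{oss}
For $p>2$, a remainder $\|V-V_0\|_p^2$ is thus impossible. The two cases in the introductory Theorem A of the arXiv version of \cite{BB} should be read interchanged, as in \cite[Theorem 4.3]{BB}.
\end{oss}

\section{Minimization problems}\label{sec:min}

From now on $p>0$ and $q=2p/(p+1)$. For $V\in\V_2$ we write $\rho=1/V$. We also set
\[
J_f(u)=\frac12\|\nabla u\|_2^2+\frac12\|u\|_q^2-\langle f,u\rangle,\qquad
\rho[u]=\left(\frac{|u|}{\|u\|_q}\right)^{\frac2{p+1}},
\]
the latter for $u\in H\cap L^q(\Omega)$, $u\ne0$. Then $\|\rho[u]\|_p=1$ and $\int u^2/\rho[u]=\|u\|_q^2$, so that
\begin{equation}\label{upper}
\E_f(1/\rho[u])\le F_{1/\rho[u]}(u)=J_f(u).
\end{equation}
The following reduction is that of \cite{BGRV,BB}. We include the argument because we need it for all $p>0$.

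\begin{prop}\label{prop:min}
The functional $J_f$ has a minimizer in $H$, and $\min_{\V_2}\E_f=\min_HJ_f<0$. The map $u\mapsto1/\rho[u]$ is a bijection between the minimizers of $J_f$ and those of $\E_f$, with inverse $V\mapsto u_V$. For $p\ge1$ the minimizer is unique.
\end{prop}

\begin{proof}
The functional $J_f$ is coercive, and sequentially weakly lower semicontinuous by Fatou's lemma. So it has a minimizer, which is unique for $p\ge1$ by strict convexity. The minimum is negative, as one sees by testing with small multiples of some $\phi\in C_0^\infty(\Omega)$ with $\langle f,\phi\rangle>0$.

If $V\in\V_2$ and $\int Vu^2<\infty$, then $u=0$ almost everywhere on $\{\rho=0\}$. H\"older's inequality, applied to $|u|^q=(Vu^2)^{p/(p+1)}\rho^{p/(p+1)}$, gives
\[
\|u\|_q^2\le\|\rho\|_p\int Vu^2\le\int Vu^2 .
\]
For $u\ne0$, equality holds throughout only if $\rho=\rho[u]$. Hence $\E_f(V)\ge J_f(u_V)$, and by \eqref{upper} the two minima agree. If $V$ is optimal, then $u_V$ minimizes $J_f$ and $\rho=\rho[u_V]$. Conversely, if $u$ minimizes $J_f$, then equality holds in \eqref{upper}. Thus $1/\rho[u]$ is optimal and $u$ is its state function.
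\end{proof}

In the rest of this section $p\ge1$, and $q'\in(2,\infty]$ is the conjugate exponent of $q$.

\begin{lm}\label{lm:EL}
Let $u_0\in H\cap L^q(\Omega)$ with $c_2=\|u_0\|_q>0$. Then $u_0$ minimizes $J_f$ if and only if there is $g\in L^{q'}(\Omega)$ with $\|g\|_{q'}\le c_2$, $\int g\,u_0=c_2^2$ and
\begin{equation}\label{EL}
\langle f,\phi\rangle=\int\nabla u_0\cdot\nabla\phi+\int g\,\phi,\qquad\phi\in H\cap L^q(\Omega).
\end{equation}
In this case, for every $u\in H\cap L^q(\Omega)$,
\begin{equation}\label{Jgap}
J_f(u)-J_f(u_0)=\frac12\|\nabla(u-u_0)\|_2^2+\frac12\big(\|u\|_q-c_2\big)^2+\left(c_2\|u\|_q-\int g\,u\right).
\end{equation}
\end{lm}

\begin{proof}
Let $u_0$ be the minimizer, and set $\ell(\phi)=\langle f,\phi\rangle-\int\nabla u_0\cdot\nabla\phi$. We have $J_f(u_0+t\phi)\ge J_f(u_0)$ and $\|u_0+t\phi\|_q\le c_2+t\|\phi\|_q$ for $t>0$. Letting $t\to0$, we get $\ell(\phi)\le c_2\|\phi\|_q$. Differentiating $J_f(tu_0)$ at $t=1$ gives $\ell(u_0)=c_2^2$. The Hahn--Banach theorem now provides $g$.

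Conversely, given such a $g$, we have
\begin{equation}\label{Ju0}
-2J_f(u_0)=\langle f,u_0\rangle=\|\nabla u_0\|_2^2+c_2^2 .
\end{equation}
Together with \eqref{EL} for $\phi=u$, this gives \eqref{Jgap}, where all three terms are nonnegative.
\end{proof}

Let $\rho_0=\rho[u_0]=1/U_0$. By the equality cases in H\"older's inequality,
\begin{equation}\label{g}
\begin{array}{ll}
g=c_2^{2-q}|u_0|^{q-2}u_0\quad\text{and}\quad g^2=c_2^2\,\rho_0^{p-1},&\text{if }p>1,\\[1mm]
g=c_2\,s\quad\text{with }|s|\le1\text{ and }s\,u_0=|u_0|,&\text{if }p=1.
\end{array}
\end{equation}
In both cases $g\rho_0=u_0$.

\begin{prop}[Formula for the gap]\label{prop:gap}
Let $p\ge1$ and $V\in\V_2$. Then
\begin{equation}\label{gap}
2\,\D(V)=\min_{u}\left\{\int|\nabla(u-u_0)|^2+\int V(u-g\rho)^2\right\}+\left(c_2^2-\int g^2\rho\right).
\end{equation}
The minimum is over $u\in H$ with $\int Vu^2<\infty$, and is attained at $u_V$. The last term is nonnegative.
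\end{prop}

\begin{proof}
By \eqref{g} and H\"older's inequality, $\int g^2\rho\le c_2^2$. Every competitor $u$ belongs to $L^q(\Omega)$ and vanishes on $\{\rho=0\}$. By \eqref{EL} and \eqref{Ju0},
\[
2\big(F_V(u)-J_f(u_0)\big)=\int|\nabla(u-u_0)|^2+\int\big(Vu^2-2gu\big)+c_2^2 .
\]
Now write $Vu^2-2gu=V(u-g\rho)^2-g^2\rho$ and minimize over $u$.
\end{proof}

\section{Stability for minimization problems}\label{sec:stabmin}

\subsection{Stability of the potentials}
For the optimality statements we test $F_V$ with $u_0$. Since $u_0^2=c_2^2\rho_0^{p+1}$, this gives
\begin{equation}\label{testu0}
\D(V)\le\frac{c_2^2}2\left(\int V\rho_0^{p+1}-1\right).
\end{equation}

\begin{proof}[Proof of Theorem B]
By \eqref{gap} and \eqref{g},
\[
\D(V)\ge\frac{c_2^2}2\left(1-\int\rho\,\rho_0^{p-1}\right).
\]
As $\rho\ge0$, both inequalities follow from Lemma \ref{lm:holder}.

\step{Optimality for $p\ge2$.} Fix $0<t<1$ and sets $E_j\subset\Omega$ with $0<|E_j|\to0$. Define $\rho_j\ge0$ by
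\[
\rho_j^p=(1-t)^p\rho_0^p+\big(1-(1-t)^p\big)\frac{1_{E_j}}{|E_j|}.
\]
Then $\|\rho_j\|_p=1$ and $\rho_j\ge(1-t)\rho_0$. Using \eqref{testu0} and $\int_{E_j}\rho_0^p\to0$, we get
\[
\D(1/\rho_j)\le\frac{c_2^2}2\,\frac t{1-t},\qquad\liminf_{j\to\infty}\|\rho_j-\rho_0\|_p^p\ge1-(1-t)^p .
\]
Suppose that \eqref{BB} holds. Letting $t\to0$ we find $\beta\ge p$, and $\sigma\le c_2^2/(2p)$ if $\beta=p$.

\step{Optimality for $1<p<2$.} Let $\rho=(1+\eps r)\rho_0/n_\eps$, with $r$ balanced for $h_0=\rho_0$. By \eqref{testu0} and Remark \ref{oss:signs},
\begin{equation}\label{twoopt}
\D(1/\rho)\le\frac{c_2^2}2\left(\frac{n_\eps}{1-\eps^2}-1\right)=\frac{p+1}4\,c_2^2\,\eps^2+O(\eps^4),\qquad\|\rho-\rho_0\|_p=\eps+O(\eps^2).
\end{equation}
So \eqref{BB} requires $\beta\ge2$, and $\sigma\le(p+1)\,c_2^2/4$ if $\beta=2$. Note that \eqref{twoopt} holds for $p=1$ as well.

Finally, let $\Omega=\R^N$. Take $0\le\xi\in C_0^\infty(B_1)$ with $\xi\not\equiv0$, and set
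\[
u_0(x)=\xi(x/L)+\xi(x/L-3e_1).
\]
Define $g$ by \eqref{g}, and let $f=-\Delta u_0+g$. By Lemma \ref{lm:EL}, $u_0$ minimizes $J_f$. The function $r$ equal to $1$ on $B_L$ and to $-1$ elsewhere is balanced. With $\rho$ as above, $u=g\rho=(1+\eps r)u_0/n_\eps$ is a competitor in \eqref{gap}, and so
\[
2\,\D(1/\rho)\le\big(\eps^2+O(\eps^3)\big)\|\nabla u_0\|_2^2+c_2^2\left(1-\frac1{n_\eps}\right).
\]
Hence \eqref{BB} with $\beta=2$ requires
\[
\frac\sigma{c_2^2}\le\frac{p-1}4+\frac{\|\nabla u_0\|_2^2}{2c_2^2}=\frac{p-1}4+C\,L^{-2-N/p}.
\]
We conclude by letting $L\to\infty$.
\end{proof}

\begin{oss}
For $1<p<2$ and an individual source, we only locate the best constant between $(p-1)\,c_2^2/4$ and $(p+1)\,c_2^2/4$. We do not compute it.
\end{oss}

\subsection{Stability of the state functions}
In \cite[Section 6.3]{BB} the squared norms below are bounded by a multiple of $\D(V)^{(p-1)/(2p)}$, under the integrability hypothesis on $u_0$ recalled in the Introduction. In fact the bound is linear, and the hypothesis is not needed.

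\begin{prop}
For $1<p<\infty$ and every $V\in\V_2$,
\[
\|\nabla(u_V-u_0)\|_2^2+\frac{p-1}{p+1}\,\|u_V-u_0\|_q^2\le2\,\D(V).
\]
\end{prop}

\begin{proof}
We have $\D(V)\ge J_f(u_V)-J_f(u_0)$. For $u=u_V$, the last two terms of \eqref{Jgap} add up to
\[
\frac12\left(\|u_V\|_q^2-\|u_0\|_q^2-2\int g\,(u_V-u_0)\right).
\]
Apply \eqref{tangent} with $q$ in place of $p$, and note that $q-1=(p-1)/(p+1)$.
\end{proof}

\section{The limit case $p=1$}\label{sec:one}

Here $p=q=1$ and $g=c_2s$. We set $M=\|f\|_*$ and $S=M/c_2$. By \eqref{Ju0} we have $\|\nabla u_0\|_2^2+c_2^2\le M\|\nabla u_0\|_2$, whence
\begin{equation}\label{apriori}
\|\nabla u_0\|_2^2+c_2^2\le M^2,\qquad c_2\le M/2 .
\end{equation}
Moreover, $\|f+\Delta u_0\|_*^2=M^2-2\langle f,u_0\rangle+\|\nabla u_0\|_2^2\le M^2$. Thus \eqref{EL} gives
\begin{equation}\label{sdual}
\left|\int s\,\phi\right|\le S\,\|\nabla\phi\|_2,\qquad\phi\in H\cap L^1(\Omega).
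\end{equation}
The last term in \eqref{Jgap} equals $c_2\B(u)$, where
\[
\B(u)=\int\big(|u|-s\,u\big)
\]
has a nonnegative integrand.

\subsection{Preliminary results}
Fix $V\in\V_2$, and write $u=u_V$, $\varphi=u-u_0$ and $\D=\D(V)$. By \eqref{gap}, and by \eqref{Jgap} together with $\D\ge J_f(u)-J_f(u_0)$,
\begin{equation}\label{controls}
\|\nabla\varphi\|_2^2+\|u-g\rho\|_1^2\le2\D,\qquad c_2\,\B(u)\le\D .
\end{equation}
In the first inequality we used $\|u-g\rho\|_1^2\le\|\rho\|_1\int V(u-g\rho)^2$.

\begin{lm}[Reduction to the state function]\label{lm:reduction}
With $A=\{u_0\ne0\}$, we have
\[
c_2\,\|\rho-\rho_0\|_1\le2\int_A|\varphi|+2\,\|u-g\rho\|_1 .
\]
\end{lm}

\begin{proof}
Since $\int\rho\le1=\int\rho_0$, we have $\|\rho-\rho_0\|_1\le2\int(\rho_0-\rho)_+$. The integrand vanishes outside $A$. On $A$ we have $s^2=1$, so that
\[
c_2(\rho_0-\rho)=s\,(u_0-g\rho)=s\,(u-g\rho)-s\,\varphi.\qedhere
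\]
\end{proof}

In the next lemma each level set is mollified at a scale that depends on the level, in the spirit of \cite{Led,CO}. Norms and integrals in it are over $\R^N$.

\begin{lm}[Smoothing]\label{lm:smooth}
Let $0\le\psi\in L^1(\R^N)$ with $\nabla\psi\in L^2(\R^N)$, and let $P=\int\sqrt\psi\,|\nabla\psi|$. For every $\lambda>0$ there is $0\le\eta\in L^1(\R^N)$ with
\[
\|\psi-\eta\|_1\le2\lambda P,\qquad\|\nabla\eta\|_2^2\le\frac{2P}\lambda .
\]
\end{lm}

\begin{proof}
Let $\Gamma_\tau(y)=(4\pi\tau)^{-N/2}e^{-|y|^2/4\tau}$. For a unit vector $e$ we have
\[
\int|y\cdot e|\,\Gamma_\tau(y)\,dy=2\sqrt{\tau/\pi},\qquad\int(\partial_e\Gamma_\tau)_+=(4\pi\tau)^{-1/2}.
\]
Let $E$ have finite measure and finite perimeter. Recalling that $\|1_E(\cdot-y)-1_E\|_1\le\int_{\partial^*E}|y\cdot\nu_E|\,d\mathcal H^{N-1}$, we obtain
\[
\|1_E-\Gamma_\tau*1_E\|_1\le2\sqrt\tau\Per(E),\quad
\|\nabla\Gamma_\tau*1_E\|_1\le\Per(E),\quad
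\|\nabla\Gamma_\tau*1_E\|_\infty\le\frac1{2\sqrt\tau}.
\]
Set $E_t=\{\psi>t\}$, $\eta_t=\Gamma_{\lambda^2t}*1_{E_t}$ and $\eta=\int_0^\infty\eta_t\,dt$. The coarea formula gives $P=\int_0^\infty\sqrt t\,\Per(E_t)\,dt$. Since $\psi=\int_0^\infty1_{E_t}\,dt$, the first estimate follows. Next,
\[
\begin{split}
\int\left(\int_0^\infty|\nabla\eta_t|\,dt\right)^2dx
&\le2\int_0^\infty\|\nabla\eta_t\|_1\int_0^t\|\nabla\eta_{t'}\|_\infty\,dt'\,dt\\
&\le2\int_0^\infty\Per(E_t)\int_0^t\frac{dt'}{2\lambda\sqrt{t'}}\,dt=\frac{2P}\lambda .
\end{split}
\]
By Fubini's theorem the weak gradient of $\eta$ is $\int_0^\infty\nabla\eta_t\,dt$, and the second estimate follows.
\end{proof}

\subsection{Stability of the potentials}

\begin{proof}[Proof of Theorem C, i)]
We shall prove that
\begin{equation}\label{goal}
\int\varphi_+\le24\,\Theta,\qquad\text{where}\quad\Theta=\frac{M^{4/3}\,\D^{1/3}}{c_2}.
\end{equation}
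Introduce the function $\psi=\min\{\varphi_+/2,(u_0)_-\}\in H\cap L^1(\Omega)$. Note that $s=-1$ on $\{\psi>0\}$.

\step{Reduction to $\psi$.} We claim that
\[
(1-s)\,\varphi_+\le4\psi+2\,(|u|-su).
\]
It suffices to consider points where $\varphi>0$. If $u_0\le-\varphi/2$, then $s=-1$ and the left-hand side equals $2\varphi=4\psi$. Otherwise $u>\varphi/2>0$, and $2(|u|-su)=2(1-s)u\ge(1-s)\varphi$. This proves the claim. Integrating it and using \eqref{sdual}, we get
\begin{equation}\label{phipsi}
\int\varphi_+\le S\|\nabla\varphi\|_2+4\int\psi+2\B(u).
\end{equation}

\step{Estimate on $P=\int\sqrt\psi\,|\nabla\psi|$.} Let $L=\{0<-u_0<\varphi/2\}$. On $L$ we have $\psi=-u_0<u$ and $|u|-su=2u$. Hence $\int_L\psi\le\B(u)/2$. Almost everywhere on $\{\psi>0\}\setminus L$ we have $\nabla\psi=\nabla\varphi/2$. Moreover $\int\psi\le\|u_0\|_1=c_2$. By the Cauchy--Schwarz inequality, \eqref{controls} and \eqref{apriori},
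\[
P\le\sqrt{\frac{\B(u)}2}\,\|\nabla u_0\|_2+\frac{\sqrt{c_2}}2\,\|\nabla\varphi\|_2
\le\big(\|\nabla u_0\|_2+c_2\big)\sqrt{\frac\D{2c_2}}\le M\sqrt{\frac\D{c_2}} .
\]
In other words, $(SP)^{2/3}\le\Theta$.

\step{Estimate on $\int\psi$.} Take $\eta$ from Lemma \ref{lm:smooth}. It need not vanish outside $\Omega$, but $\widetilde\psi=\min\{\varphi_+,\eta\}$ belongs to $H\cap L^1(\Omega)$ by \eqref{trunc}. Since $\psi\le\varphi_+$, we have $|\psi-\widetilde\psi|\le|\psi-\eta|$. By \eqref{sdual},
\[
\int\psi=-\int s\,\psi\le\|\psi-\widetilde\psi\|_1+S\|\nabla\widetilde\psi\|_2\le2\lambda P+S\sqrt{\frac{2P}\lambda}+S\|\nabla\varphi\|_2 .
\]
Choose $\lambda=S^{2/3}P^{-1/3}$, or any $\lambda$ if $P=0$. This gives $\int\psi\le4\Theta+S\|\nabla\varphi\|_2$.

\step{Conclusion.} By \eqref{basic} we have $2\D\le M^2$. So \eqref{controls} shows that $S\|\nabla\varphi\|_2$, $S\|u-g\rho\|_1$ and $2\B(u)$ are all at most $2^{1/3}\Theta$. Then \eqref{phipsi} gives $\int\varphi_+\le(16+6\cdot2^{1/3})\,\Theta$, which implies \eqref{goal}. Changing the signs of $f,u,u_0$ and $s$, we get the same bound for $\varphi_-$. Since $S\ge2$, we also have $\|u-g\rho\|_1\le\Theta$. Lemma \ref{lm:reduction} now gives $c_2\|\rho-\rho_0\|_1\le98\,\Theta$, and we conclude by taking cubes.
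\end{proof}

\begin{proof}[Proof of Theorem C, iii)]
Suppose that, for some $T<\infty$,
\begin{equation}\label{TA}
\int_A|\phi|\le\sqrt T\,\|\nabla\phi\|_2\qquad\text{for every }\phi\in H .
\end{equation}
Then Lemma \ref{lm:reduction}, the Cauchy--Schwarz inequality and \eqref{controls} give
\[
c_2^2\,\|\rho-\rho_0\|_1^2\le8\,(1+T)\,\D .
\]
We can take $T=T(\Omega)$. The exponent is optimal by \eqref{twoopt}.
\end{proof}

\begin{oss}[Quadratic stability for special sources]
Let $f=f_1-f_2$ with $f_1,f_2\in H^*$ nonnegative; this covers $f\ge0$ and $f\in L^{(2^*)'}(\Omega)$. Then the exponent $2$ is admissible on every $\Omega$. Indeed, for $0\le\phi\in H$, test \eqref{EL} with $\phi_k=[ku_0]_\phi$. We have $|\phi_k|\le\phi$ and $\nabla u_0\cdot\nabla\phi_k\ge-|\nabla u_0||\nabla\phi|$. Therefore
\[
c_2\int\min\{k|u_0|,\phi\}\le\big(\|f_1+f_2\|_*+M\big)\|\nabla\phi\|_2 .
\]
Letting $k\to\infty$, we obtain \eqref{TA}.
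\end{oss}

\subsection{Sharpness of the cubic exponent}
We construct an optimal state which changes sign across thin layers. In this subsection $C$ depends only on $N$.

\begin{lm}\label{lm:block}
Assume that $T(\Omega)=+\infty$. Let $R>0$, $0<m\le\gamma\le1$ and $\theta=(m/\gamma)^2$. There are functions $\phi\ge0$, $\zeta$ and $s$, vanishing outside a bounded subset of $\{|x|>R\}$, such that $\phi,\,\phi\zeta\in H$, $|\zeta|\le1$, $|s|\le1$, $s\zeta=|\zeta|$, and
\begin{gather}
\int\phi=m,\qquad\|\nabla\phi\|_2\le\theta m,\qquad\int_{\{|\zeta|<1\}}\phi\le C\theta m,\label{block1}\\
\|\nabla(\phi\zeta)\|_2\le C\sqrt\gamma,\qquad\left|\int s\,w\right|\le C\sqrt\gamma\,\|\nabla w\|_2\quad\text{for every }w\in H.\label{block2}
\end{gather}
\end{lm}

\begin{proof}
Take $\phi_k\in C_0^\infty(\Omega)$ with $\|\nabla\phi_k\|_2=1$ and $\|\phi_k\|_1\to\infty$. By the Sobolev inequality, these functions are bounded in $L^2$ on every ball. Multiply $|\phi_k|$ by a fixed cut-off function that vanishes on $B_{R+N}$ and equals $1$ outside $B_{R+N+1}$. The Dirichlet integrals stay bounded, and the $L^1$ norms still diverge. After normalization we obtain a Lipschitz function $\phi\ge0$, compactly supported in $\Omega\setminus B_{R+N}$, with the first two properties in \eqref{block1}.

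\step{Choice of the cubes.} Let $K=\gamma/m$. For a dyadic cube $Q\subset\R^N$, let $\ell_Q$ be its side, and let $w_Q$ denote the mean of a function $w$ over $Q$. Call $Q$ {\it heavy} if $K\phi_Q\ge\ell_Q^2$. A heavy cube meets $\{\phi>0\}$ and satisfies $\ell_Q^{N+2}\le Km\le1$. So all heavy cubes lie in a bounded subset of $\{|x|>R\}$. By continuity, every point of $\{\phi>0\}$ lies in a heavy cube. Hence the maximal heavy cubes are disjoint and cover $\{\phi>0\}$. All sums below run over these cubes. They are heavy and their parents are not, so
\begin{equation}\label{cubes}
\sum\ell_Q^2\,|Q|\le Km=\gamma,\qquad K\phi_Q\le2^{N+2}\ell_Q^2 .
\end{equation}
Cut each maximal cube into two congruent boxes $Q^+$ and $Q^-$, and define
\[
s=\pm1,\qquad\zeta(x)=\pm\min\left\{1,\frac{\operatorname{dist}(x,\partial Q^\pm)}{\theta\,\ell_Q}\right\}\qquad\text{on }Q^\pm .
\]
Set $s=\zeta=0$ elsewhere. The layer $L_Q=Q\cap\{|\zeta|<1\}$ satisfies $|L_Q|\le C\theta|Q|$.

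\step{Estimates.} By the Poincar\'e inequality and \eqref{cubes}, for $w\in H$ we have
\[
\sum\int_Q|w-w_Q|\le C\sum\ell_Q|Q|^{1/2}\|\nabla w\|_{L^2(Q)}\le C\sqrt\gamma\,\|\nabla w\|_2 .
\]
Since $s_Q=0$, this proves the second part of \eqref{block2}. With $w=\phi$ it also gives
\[
\int_{\{|\zeta|<1\}}\phi\le\sum\phi_Q|L_Q|+C\sqrt\gamma\,\|\nabla\phi\|_2\le C\theta m .
\]
Finally, again by the Poincar\'e inequality and \eqref{cubes},
\[
\begin{split}
\sum\int_Q\phi^2|\nabla\zeta|^2&\le\sum\frac2{\theta^2\ell_Q^2}\left(\phi_Q^2|L_Q|+\int_Q|\phi-\phi_Q|^2\right)\\
&\le\frac{C\,m}{\theta K}+\frac C{\theta^2}\|\nabla\phi\|_2^2\le C\gamma+Cm^2\le C\gamma .
\end{split}
\]
The functions $\phi\zeta1_Q$ are Lipschitz, compactly supported in $\Omega$, and mutually orthogonal in $H$. Hence their sum $\phi\zeta$ belongs to $H$ and satisfies the first part of \eqref{block2}.
\end{proof}

\begin{proof}[Proof of Theorem C, ii)]
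For $n\ge3$, apply Lemma \ref{lm:block} with
\[
\gamma_n=4^{-n},\qquad m_n=2^{-n^2},\qquad\theta_n=16^n\,m_n^2\to0 .
\]
Choose the radii recursively, so that the triples $(\phi_n,\zeta_n,s_n)$ are supported in disjoint sets. Define
\[
u_0=\sum_n\phi_n\zeta_n\in H\cap L^1(\Omega),\qquad s=\sum_ns_n,\qquad c_2=\|u_0\|_1 .
\]
Then $|s|\le1$ and $su_0=|u_0|$, while $0<c_2\le1$ by \eqref{block1}. By \eqref{block2}, formula \eqref{EL} with $g=c_2s$ defines an element $f\in H^*\setminus\{0\}$. By Lemma \ref{lm:EL}, $u_0$ is the minimizer of $J_f$.

Consider $u_n=u_0+\phi_n$. The integrand of $\B(u_n)$ is $\phi_n(1+\zeta_n)(1-s_n)$, which vanishes where $|\zeta_n|=1$. Thus, by \eqref{block1} and \eqref{block2},
\[
\B(u_n)\le C\theta_nm_n,\qquad\big|\|u_n\|_1-c_2\big|=\left|\B(u_n)+\int s_n\phi_n\right|\le C\theta_nm_n .
\]
By \eqref{upper} and \eqref{Jgap}, the potential $V_n=1/\rho[u_n]$ satisfies
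\[
\D(V_n)\le J_f(u_n)-J_f(u_0)\le C\theta_nm_n=C\,16^n\,m_n^3 .
\]
On $\{\zeta_n=-1\}$ we have $\rho[u_n]=0$ and $c_2\rho_0=\phi_n$. Hence, for large $n$,
\[
c_2\,\|\rho[u_n]-\rho_0\|_1\ge\int_{\{\zeta_n=-1\}}\phi_n\ge\int\frac{1-s_n}2\,\phi_n-\int_{\{|\zeta_n|<1\}}\phi_n\ge\frac{m_n}2-C\theta_nm_n\ge\frac{m_n}4 .
\]
Since $16^nm_n^{3-\beta}\to0$ for every $\beta<3$, the estimate \eqref{BB} fails for all such $\beta$.
\end{proof}

\section{Loss of stability for $0<p<1$}\label{sec:less}

Now $0<q<1$, and $J_f$ is not convex. In this section the source varies over all of $H^*$, and we set $\mathfrak m(f)=\min_HJ_f$. This function is concave, and it is continuous by \eqref{basic} and Proposition \ref{prop:min}. The minimizers of $J_f$ are state functions, so they satisfy $\|\nabla u\|_2\le\|f\|_*$.

\subsection{Preliminary results}
We first show that, where minimizers are unique, convex penalizations admit Lagrange multipliers.

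\begin{lm}\label{lm:minimax}
Let $f\in H^*$ and $z\in H$, and let $\mathcal C\subset H^*$ be nonempty, convex and weakly compact. Assume that $J_{f-h}$ has a unique minimizer for every $h\in\mathcal C$. Then there is $\bar h\in\mathcal C$ such that the minimizer $\bar u$ of $J_{f-\bar h}$ also minimizes
\[
J_f(u)+\mathcal N(u),\qquad\text{where}\quad\mathcal N(u)=\max_{h\in\mathcal C}\,\langle h,u-z\rangle .
\]
\end{lm}

\begin{proof}
The function $\Psi(h)=\min_u[J_f(u)+\langle h,u-z\rangle]$ is weakly upper semicontinuous. So it attains its maximum over $\mathcal C$ at some $\bar h$. Given $h\in\mathcal C$ and $0<t<1$, let $h_t=\bar h+t(h-\bar h)$, and let $u_t$ minimize $J_{f-h_t}$. Then
\[
\Psi(\bar h)\ge\Psi(h_t)=\big[J_f(u_t)+\langle\bar h,u_t-z\rangle\big]+t\,\langle h-\bar h,u_t-z\rangle .
\]
The bracket is at least $\Psi(\bar h)$, so $\langle h-\bar h,u_t-z\rangle\le0$. Since $u_t$ is bounded in $H$, the bracket also tends to $\Psi(\bar h)$ as $t\to0$. By lower semicontinuity and uniqueness, $u_t\rightharpoonup\bar u$. Therefore $\langle h-\bar h,\bar u-z\rangle\le0$ for every $h\in\mathcal C$, that is, $\mathcal N(\bar u)=\langle\bar h,\bar u-z\rangle$. For every $u$ we conclude that
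\[
J_f(u)+\mathcal N(u)\ge J_f(u)+\langle\bar h,u-z\rangle\ge\Psi(\bar h)=J_f(\bar u)+\mathcal N(\bar u).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dense}
Let $0<p<1$. The sources $f$ for which $J_f$ has at least two minimizers are dense in $H^*$.
\end{prop}

\begin{proof}
Suppose instead that the minimizer is unique for every $f$ in a nonempty open set $\mathcal U\subset H^*\setminus\{0\}$. We may assume that the origin belongs to $\Omega$. All balls $B_r$ are centered there, and $r$ is small.

\step{A minimizer that vanishes on a ball.} By density we can pick $f_0\in\mathcal U\cap C_0^\infty(\Omega)$. Let $w\ge0$ be the Newtonian potential of a function in $C_0^\infty(\R^N)$ that dominates $|f_0|$. Then $w$ is smooth, $\nabla w\in L^2(\R^N)$ and $-\Delta w\ge|f_0|$. Fix a smooth $\chi\ge0$ that vanishes on $B_{1/2}$ and equals $1$ outside $B_1$. The function $v(x)=\chi(x/r)\,w(x)$ satisfies
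\begin{equation}\label{barrier}
-\Delta v+\lambda\,1_{B_r}\ge|f_0|,\qquad\lambda=C\,r^{-2},
\end{equation}
with $C$ independent of $r$. Let $\mathcal C$ be the set of functions $h$ with $|h|\le\lambda1_{B_r}$. It is convex and weakly compact in $H^*$. By the Sobolev inequality, its elements satisfy
\[
\|h\|_*\le C\lambda\,r^{(N+2)/2}\le C\,r^{(N-2)/2}.
\]
So $f_0-\mathcal C\subset\mathcal U$ for small $r$. Lemma \ref{lm:minimax} with $z=0$ provides $f_1\in\mathcal U$ such that the minimizer $u_1$ of $J_{f_1}$ also minimizes $J_{f_0}(u)+\lambda\int_{B_r}|u|$.

Compare $u_1$ with the truncation $[u_1]_v$ in the latter problem. Setting $e=(|u_1|-v)_+$, we have $|[u_1]_v|=|u_1|-e$ and $|u_1-[u_1]_v|=e$. In particular $e\in H$, and the truncation does not increase the $L^q$ term. Therefore
\[
0\ge\frac12\int|\nabla e|^2+\int\nabla v\cdot\nabla e+\int\big(\lambda1_{B_r}-|f_0|\big)\,e\ge\frac12\int|\nabla e|^2 ,
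\]
where we used \eqref{barrier}. Thus $e=0$, and $u_1$ vanishes on a ball $B_{r_0}$. Also $\mu:=\int|u_1|^q>0$, because $f_1\ne0$.

\step{Minimizers that carry a small bump.} Fix $\tau>0$ and $\xi\in C_0^\infty(B_1)$ with $0\le\xi\le1$ and $\xi\not\equiv0$. For $r<r_0$ put
\[
\xi_r(x)=\xi(x/r),\qquad b_r=\tau\,r^{p+1}\xi_r,\qquad z_r=u_1+b_r,\qquad\delta_r=r^{p+N/2}.
\]
As $r\to0$ we have $\|\nabla b_r\|_2=O(\delta_r)$, $\int b_r^q=O(\delta_r^2)$ and $b_r/\delta_r\rightharpoonup0$ in $H$. Since $u_1$ vanishes on $B_{r_0}$,
\[
J_{f_1}(z_r)-J_{f_1}(u_1)=O(\delta_r^2)-\langle f_1,b_r\rangle=o(\delta_r).
\]
Now let $\mathcal C=\{\|h\|_*\le\eps\}$, with $\eps>0$ so small that $f_1-\mathcal C\subset\mathcal U$. Lemma \ref{lm:minimax} provides a function $w_r$ that minimizes $J_f$ for some $f\in\mathcal U$, and also minimizes $J_{f_1}(u)+\eps\|\nabla(u-z_r)\|_2$. Hence
\[
\eps\,\|\nabla(w_r-z_r)\|_2\le J_{f_1}(z_r)-J_{f_1}(w_r)\le J_{f_1}(z_r)-J_{f_1}(u_1)=o(\delta_r).
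\]
By scaling and the Sobolev inequality, this implies
\begin{equation}\label{blowup}
r^{-p-1}\,w_r(r\,\cdot)\to\tau\,\xi\qquad\text{in }W^{1,2}(B_1).
\end{equation}
Moreover $w_r\to u_1$ in $H$. By Fatou's lemma, $\mu_r=\int|w_r|^q$ satisfies $\liminf_{r\to0}\mu_r\ge\mu$.

\step{The bump is unstable.} The function $t\mapsto J_f((1+t\xi_r)w_r)$ is smooth for $|t|<1$ and minimal at $t=0$. Its second derivative there is nonnegative, which means that
\[
\int|\nabla(\xi_rw_r)|^2\ge\mu_r^{1/p}\left[(1-q)\int|w_r|^q\xi_r^2-\frac{2-q}{\mu_r}\left(\int|w_r|^q\xi_r\right)^2\right].
\]
By \eqref{blowup}, the last term in the bracket is $O(\delta_r^4)$. Dividing by $\delta_r^2$ and letting $r\to0$, we obtain
\[
\tau^2\int_{B_1}|\nabla(\xi^2)|^2\ge(1-q)\,\mu^{1/p}\,\tau^q\int_{B_1}\xi^{q+2}.
\]
Since $q<1$ and $\mu$ does not depend on $\tau$, this is false for small $\tau$.
\end{proof}

\subsection{Generic sources}

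\begin{proof}[Proof of Theorem D]
For $k\ge1$, let $\mathcal O_k$ be the set of $f\in H^*$ for which there are two distinct potentials $V,V'\in\V_2$ with
\[
\max\{\E_f(V),\E_f(V')\}-\mathfrak m(f)<\frac1k\,\omega\left(2^{-1/p}\left\|\frac1V-\frac1{V'}\right\|_p\right).
\]
This set is open by \eqref{basic}. It is dense by Propositions \ref{prop:min} and \ref{prop:dense}.

By Mazur's theorem \cite[Theorem 1.20]{Ph}, a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. Let $\mathcal G$ be such a set for $-\mathfrak m$. Every minimizer $u$ of $J_f$ is a subgradient of $-\mathfrak m$ at $f$, because
\[
-\mathfrak m(f')\ge-J_{f'}(u)=-\mathfrak m(f)+\langle f'-f,u\rangle .
\]
So for $f\in\mathcal G\setminus\{0\}$ the minimizer of $J_f$ is unique, and hence so is $U_0$.

By Baire's theorem, $(\mathcal G\setminus\{0\})\cap\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set. Let $f$ belong to it, fix $k$, and take $V,V'$ as above. Since $\|\cdot\|_p^p$ is subadditive, one of the two potentials, say $V$, satisfies
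\[
\|1/V-1/U_0\|_p\ge2^{-1/p}\,\|1/V-1/V'\|_p>0 .
\]
Then $\D(V)<\omega(\|1/V-1/U_0\|_p)/k$. As $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{oss}
Genericity in Theorem D refers to the topology of $W^{-1,2}(\Omega)$. The theorem does not exclude stability estimates for particular sources.
\end{oss}

\end{document}
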